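\documentclass[a4paper,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{enumitem}
\usepackage{fullpage}
\usepackage{hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\U}{\mathbb{U}}
\newcommand{\Uu}{\mathfrak{U}}
\newcommand{\UUerg}{\mathcal{U}^{\rm erg}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\Cc}{\mathscr{C}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\p}{\mathcal{P}}
\newcommand{\dP}{d_{\rm P}}
\newcommand{\dGP}{d_{\rm GP}}
\newcommand{\dMGP}{d_{\rm mGP}}
\newcommand{\nd}{\mathcal{M}_{\rm nd}}
\newcommand{\dust}{\mathcal{M}_{\rm dust}}
\newcommand{\ep}{\varepsilon}
\newcommand{\utwo}{\underline{\underline{2}}}
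\newcommand{\I}[1]{\mathbf{1}\{#1\}}
\newcommand{\fl}[1]{\lfloor #1\rfloor}

\begin{document}
\title[Invariance principles for Cannings chains]{A short proof of the invariance principles for tree-valued Cannings chains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gufler proved that the evolving genealogies of Cannings models converge to
tree-valued Fleming-Viot processes in three state spaces. We give a short proof
of these three theorems under their original assumptions. A generator
calculation is made only for the chains of distance matrix distributions.
Convergence of the marked metric measure spaces is then reduced to the control
of one number, the mean of $e^{-v}$ over the external branch lengths $v$. In
the case with dust, this control comes from optional stopping for two ordered
supermartingales.
\end{abstract}
\keywords{Invariance principle, Cannings model, tree-valued Fleming-Viot process,
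marked metric measure space, dust, supermartingale.}
\subjclass[2010]{Primary 60F17, Secondary 60J25, 60G42, 92D10}

\maketitle
{\footnotesize\tableofcontents}

\section{Introduction}
A Cannings model \cite{C74,C75} describes a neutral population of $N$
individuals that is replaced completely in each generation. An exchangeable
random partition splits the new generation into families, and distinct families
are assigned distinct parents at random.

For large $N$, and on the time scale on which two lineages merge, the genealogy
of a sample from one generation is close to a coalescent. For binary mergers
this goes back to Kingman \cite{K82}. M\"ohle and Sagitov \cite{MS01} classified
the limits, Schweinsberg \cite{Schw00} parametrized them by a measure $\Xi$ on
an infinite simplex, and Sagitov \cite{Sag03} expressed the conditions for
convergence through $\Xi$.

Gufler \cite{Conv} proved the corresponding results for the genealogy as it
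evolves over the generations. The tree of a generation can be recorded as a
metric measure space, or by the law of the matrix of distances between sampled
individuals. It can also be recorded as a marked metric measure space, whose
marks are the external branch lengths and whose metric describes what is left
when these branches are cut off. Under Sagitov's conditions, the three resulting
chains converge in the Skorohod topology to tree-valued $\Xi$-Fleming-Viot
processes, with two provisos. The first encoding requires the limit to be
dust-free, which means that its external branches have length zero. The third
encoding requires, in the case with dust, an assumption on the probability $b_N$
that a given individual has a sibling. An example in \cite[Section 5]{Conv}
shows that this assumption cannot simply be dropped.

In this article we prove the three theorems of \cite{Conv} by a shorter route,
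with the same assumptions and conclusions. We first treat the distance matrix
distributions. The theorem for metric measure spaces is then a corollary for
topological reasons. The theorem for marked metric measure spaces, which is the
hardest of the three, follows from two observations.

First, the external branch length is an upper semicontinuous function of the
distance matrix. By Scheff\'e's argument, marked trees therefore converge as
soon as their distance matrix distributions converge and the mean $h$ of
$e^{-v}$ over the external branch lengths $v$ converges. Second, $h$ is
approximated from below by the same mean in the subtree spanned by $\ell$
sampled leaves, which is a continuous function of the distance matrix
distribution in the limit of large $N$. In the Cannings model, one affine
transformation turns both $h$ and its approximations into supermartingales. By
optional stopping, their maximal difference over a time interval is controlled
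by expectations at the two endpoints. In the case with dust, the assumption on
$b_N$ is exactly what makes these expectations match.

Section~\ref{sec:prelim} introduces the state spaces and the general facts on
weak convergence that we use. The theorems are stated in
Section~\ref{sec:results}, and their limit processes are described in
Section~\ref{sec:FV}. We prove the two theorems without marks in
Section~\ref{sec:kernels}, and the theorem with marks in
Section~\ref{sec:marked}.

Greven, Pfaffelhuber, and Winter \cite{GPW13} constructed the tree-valued
Fleming-Viot process with binary reproduction as a limit of Moran models. The
processes for general $\Xi$ are due to Gufler \cite{Sampl,Pathw}. From these two
articles we take the closedness of the space of distance matrix distributions,
and the existence, uniqueness, and path regularity of the limit processes. For
another description of genealogies with dust, see Foutel-Rodier, Lambert, and
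Schertzer \cite{FLS21}.

The proof in \cite{Conv} is the closest earlier work and the only other proof
of these theorems that we know. It establishes generator convergence for three
chains, using that the test functions form cores. One of the three is an
auxiliary chain that marks individuals by their ages and needs its own limit
theorem for the reproduction rates. The passage to external branches is then
made by Gromov-Prohorov estimates in the dust-free case. In the case with dust,
it is made by comparing finite-dimensional distributions and proving relative
compactness, which involves counting the external branches that are lengthened
by deaths. We need no cores, no auxiliary chain, no convergence of marked
generators, no Gromov-Prohorov estimates, and no compactness argument for the
marked chains. The lengthening of external branches causes no work here, as it
acts in the direction of our supermartingale inequality.

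Several ingredients are borrowed. The generator calculation with samples drawn
without replacement follows \cite{GPW13,Conv}, and the approximation of external
branches in subtrees with $\ell$ leaves is from \cite[Sections 7 and 8]{Conv}.
Lemma~\ref{lem:marks} is from \cite{Sampl}, and Lemma~\ref{lem:rates} is due to
Sagitov \cite{Sag03}; we include short proofs of both. According to
\cite[Section 1]{Conv}, Stournaras has already applied the criterion
\cite[Corollary 4.8.17]{EK86} to tree-valued Wright-Fisher models. Our
contribution is the deduction of the other two theorems from the one for
distance matrix distributions, in particular Proposition~\ref{prop:embed} and
the argument in Subsection~\ref{sec:dust}.

\section{Preliminaries}
\label{sec:prelim}
We keep the notation of \cite{Conv} where possible. Let $[N]=\{1,\ldots,N\}$,
always with $N\geq2$ when $N$ is a population size. The restriction of a matrix
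or a partition to $[n]$ is denoted by $\gamma_n$, and a function of $n\times n$
matrices is applied to larger matrices through $\gamma_n$. We write $\mu\phi$
for $\int\phi\,d\mu$, $g(\mu)$ for the image of $\mu$ under a map $g$,
$\|\cdot\|$ for the supremum norm, and $\Rightarrow$ for convergence in
distribution.

\subsection{Distance matrices}
\label{sec:matrices}
Let $\Uu_N$ and $\Uu$ be the spaces of semi-ultrametrics on $[N]$ and on $\N$,
regarded as matrices and given the product topology. On $\Uu$ we use the
complete metric
\[\sup_{n\in\N}\Big(2^{-n}\wedge\max_{i,j\leq n}|\rho(i,j)-\rho'(i,j)|\Big).\]
For a semimetric $r$ and a vector $v\geq0$ on the same index set, put
\[\alpha(r,v)(i,j)=(v(i)+r(i,j)+v(j))\I{i\neq j}.\]
For $\rho$ in $\Uu_N$ or $\Uu$, the length of the external branch of leaf $i$ is
\[\Upsilon(\rho)(i)=\tfrac12\inf_{j\neq i}\rho(i,j).\]
If $0\leq v\leq\Upsilon(\rho)$, then
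$r(i,j)=(\rho(i,j)-v(i)-v(j))\I{i\neq j}$ is a semimetric with
$\alpha(r,v)=\rho$. Indeed, for distinct $i,j,k$, the distance $\rho(i,k)$ is at
most the larger, and $2v(j)$ at most the smaller, of $\rho(i,j)$ and
$\rho(j,k)$. For $v=\Upsilon(\rho)$, we denote this pair $(r,v)$ by
$\beta(\rho)$.

\subsection{Metric measure spaces and marked metric measure spaces}
\label{sec:mm}
Let $(X,r)$ be a complete separable metric space. With a probability measure
$\mu$ on $X$, it forms a metric measure space $\chi$. Its distance matrix
distribution $\nu^\chi$ is the law of $(r(x_i,x_j))_{i,j\in\N}$ for a $\mu$-iid
sequence $(x_i)$. With a probability measure $m$ on $X\times\R_+$, it forms a
marked metric measure space $\chi$. In this case $\nu^\chi$ is the law of
$((r(x_i,x_j))_{i,j\in\N},(v(i))_{i\in\N})$ for an $m$-iid sequence
$(x_i,v(i))$. We identify spaces with the same $\nu^\chi$, and convergence of
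spaces means weak convergence of the laws $\nu^\chi$. These topologies are
induced by the Gromov-Prohorov metric $\dGP$ and the marked Gromov-Prohorov
metric $\dMGP$, which are complete and separable \cite{GPW09,DGP11}.

Let $\U$ consist of the metric measure spaces with $\nu^\chi(\Uu)=1$, and
$\hat\U$ of the marked ones with $\alpha(\nu^\chi)(\Uu)=1$. The map
$\beta_0:\U\to\hat\U$ replaces $\mu$ by $\mu\otimes\delta_0$. The third state
space is
\[\UUerg=\{\alpha(\nu^\chi):\chi\in\hat\U\},\]
with the Prohorov metric $\dP$. It contains $\nu^\chi$ for every $\chi\in\U$,
and it is closed in the space of probability measures on $\Uu$
\cite[Section 3]{Sampl}. In particular, it is complete and separable. We will
use the continuous function
\[h:\hat\U\to[0,1],\qquad h(\chi)=\int e^{-v(1)}\,\nu^\chi(dr\,dv).\]

\begin{lem}[{\cite[Proposition 3.4]{Sampl}}]
\label{lem:marks}
For $\chi\in\hat\U$, we have $v=\Upsilon(\alpha(r,v))$ for $\nu^\chi$-almost all
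$(r,v)$. Hence $\nu^\chi=\beta(\alpha(\nu^\chi))$.
\end{lem}
\begin{proof}
Let $\rho=\alpha(r,v)$. Almost surely, the sample $(x_i,v(i))$ is the limit of a
subsequence $(x_{j_k},v(j_k))$ of the iid sequence. Then
$\rho(i,j_k)\to2v(i)$, so $\Upsilon(\rho)(i)\leq v(i)$. For $j\neq i$, we also
have $\rho(j,j_k)\to\rho(j,i)$. Passing to the limit in
$\rho(i,j_k)\leq\rho(i,j)\vee\rho(j,j_k)$ gives $2v(i)\leq\rho(i,j)$.
\end{proof}

For $\rho\in\Uu_N$, let $\psi_N(\rho)\in\U$ be the space $([N],\rho)$ with the
uniform measure. If $\rho=\alpha(r,v)$, let $\hat\psi_N(r,v)$ be the space
$([N],r)$ with the measure $N^{-1}\sum_i\delta_{(i,v(i))}$. Points at distance
zero are identified in both cases. The space $\hat\psi_N(r,v)$ lies in $\hat\U$
if and only if $v\leq\Upsilon(\rho)$, because the sample $i,i,j$ yields a
triangle with sides $2v(i),\rho(i,j),\rho(i,j)$. For $\chi=\psi_N(\rho)$, let
$\nu^{N,\chi}$ be the law of $(\rho(p(i),p(j)))_{i,j\in[N]}$ for a uniform
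random permutation $p$ of $[N]$.

With probability at least $1-n^2/(2N)$, there is no repetition among $n$
independent uniform draws from $[N]$. Given this event, the draws form a sample
without replacement, and $\alpha$ recovers their $\rho$-distances from the
marked sample. So for $n\leq N$, $\chi=\psi_N(\rho)$,
$\hat\chi=\hat\psi_N(r,v)\in\hat\U$, and bounded measurable $\phi$ on $\Uu_n$,
\begin{align}
|\nu^{N,\chi}\phi-\nu^\chi\phi|&\leq n^2\|\phi\|/N,\label{eq:repl}\\
\dP(\alpha(\nu^{\hat\chi}),\nu^\chi)&\leq2^{-n}+n^2/N.\label{eq:repl-marked}
\end{align}

\subsection{Convergence in Skorohod spaces}
\label{sec:skorohod}
For a separable metric space $E$, let $D(E)$ be the space of c\`adl\`ag paths
$\R_+\to E$ with the Skorohod metric of \cite[Section 3.5]{EK86}. The distance
between two paths is at most $e^{-T}$ plus their uniform distance on $[0,T]$. A
continuous map $E\to E'$ induces a continuous map $D(E)\to D(E')$.

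\begin{lem}
\label{lem:subspace}
Let $J$ be a homeomorphism from $E$ onto a subset of $E'$, and let $X^N$ and $X$
have paths in $D(E)$. If $J(X^N)\Rightarrow J(X)$ in $D(E')$, then
$X^N\Rightarrow X$ in $D(E)$.
\end{lem}
\begin{proof}
The closed subsets of $D(J(E))$ are the traces of the closed subsets of $D(E')$.
By the portmanteau theorem, the convergence thus holds in $D(J(E))$. Now apply
$J^{-1}$.
\end{proof}

The following criterion is a special case of \cite[Corollary 4.8.17]{EK86}.

\begin{prop}
\label{prop:EK}
Let $E$ be complete and separable, let $\mathscr D\subset C_b(E)$ be an algebra
that separates points, and let $A:\mathscr D\to C_b(E)$ be linear. Let $X$ be a
c\`adl\`ag solution of the martingale problem for $A$ with initial state $x_0$,
and assume that it is unique in law. For each $N$, let $Y^N$ be a Markov chain
in a metric space $E_N$ with transition operator $T_N$, let $\eta_N:E_N\to E$ be
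measurable, and put $X^N_t=\eta_N(Y^N_{\fl{t/c_N}})$, where $0<c_N\to0$. Assume
that $X^N_0\Rightarrow x_0$ and that:
\begin{enumerate}[label=(\alph*)]
\item For all $T,\delta>0$, there is a compact set that contains
$\{X^N_t:t\leq T\}$ with probability at least $1-\delta$, for every $N$.
\item For each $F\in\mathscr D$, there are bounded measurable functions $F_N$ on
$E_N$ with
\[\|F_N-F\circ\eta_N\|\to0\quad\text{and}\quad
\|c_N^{-1}(T_NF_N-F_N)-(AF)\circ\eta_N\|\to0.\]
\end{enumerate}
Then $X^N\Rightarrow X$ in $D(E)$.
\end{prop}

We also use the approximation theorem \cite[Theorem 3.2]{Bil99} for random
elements of a separable metric space with metric $d$. Suppose that
$Z^{N,\ell}\Rightarrow Z^\ell$ as $N\to\infty$, that $Z^\ell\Rightarrow Z$ as
$\ell\to\infty$, and that
$\lim_\ell\limsup_N\P(d(Z^{N,\ell},Z^N)\geq\ep)=0$ for all $\ep>0$. Then
$Z^N\Rightarrow Z$.

\section{Invariance principles}
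\label{sec:results}
Theorems~\ref{thm:nd}, \ref{thm:distr}, and~\ref{thm:dust} below are
Theorems 3.2, 3.3, and 3.5 of \cite{Conv}.

\subsection{The Cannings model and its genealogical distances}
Let $\Delta$ be the set of sequences $x(1)\geq x(2)\geq\ldots\geq0$ with
$|x|_1\leq1$, with the product topology, and let
$\Delta_\ep=\{x\in\Delta:x(1)>\ep\}$. The model of size $N$ is specified by a
probability measure $\Xi^N$ on the set of those $x\in\Delta$ for which $|x|_1=1$
and all $Nx(i)$ are integers.

Independently for each generation $k\geq1$, draw $x^N_k$ from $\Xi^N$, and then
a uniform partition $\pi^N_k$ of $[N]$ with block sizes $Nx^N_k(i)$. Its blocks
are the families. They choose their parents in generation $k-1$ uniformly
without replacement, and $A_k(i)$ denotes the parent of individual $i$. Put
\[c_N=\P(1\text{ and }2\text{ lie in the same block of }\pi^N_1),\qquad
b_N=\P(\{1\}\notin\pi^N_1),\]
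and assume $c_N>0$. Fix an initial tree $\chi^N_0\in\psi_N(\Uu_N)$, and let
$\rho^N_0$ have law $\nu^{N,\chi^N_0}$, independently of the reproduction. The
rescaled genealogical distances form the Markov chain in $\Uu_N$ given by
\begin{equation}
\label{eq:recursion}
\rho^N_{k+1}(i,j)=\rho^N_k(A_{k+1}(i),A_{k+1}(j))+2c_N\I{i\neq j}.
\end{equation}

Throughout the article, $\Xi$ is a probability measure on $\Delta$, and we
assume Sagitov's conditions:
\begin{gather}
c_N\to0,\label{eq:cN}\\
c_N^{-1}\Xi^N(dx)\to|x|_2^{-2}\,\Xi(dx)\quad\text{weakly on $\Delta_\ep$, for
arbitrarily small $\ep>0$.}\label{eq:conv}
\end{gather}
Let $\Xi_0$ be the restriction of $\Xi$ to $\Delta\setminus\{0\}$, and
\[\lambda=\int|x|_1|x|_2^{-2}\,\Xi_0(dx).\]
The case with dust, written $\Xi\in\dust$, is the case that $\Xi\{0\}=0$ and
$\lambda<\infty$. Otherwise $\Xi$ is dust-free, written $\Xi\in\nd$.

\subsection{Processes with values in the space of metric measure spaces}
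The unlabeled tree of generation $k$ is $\chi^N_k=\psi_N(\rho^N_k)$.

\begin{thm}
\label{thm:nd}
Suppose that \eqref{eq:cN} and \eqref{eq:conv} hold with $\Xi\in\nd$, and that
$\chi^N_0\to\chi_0$ in $(\U,\dGP)$. Then
$(\chi^N_{\fl{t/c_N}})_{t\geq0}\Rightarrow(\chi_t)_{t\geq0}$ in $D(\U)$, where
$(\chi_t)$ is the $\U$-valued $\Xi$-Fleming-Viot process started at $\chi_0$.
\end{thm}

\subsection{Processes of distance matrix distributions}
Let $\xi^N_k=\nu^{\chi^N_k}$. In the next theorem, $\Xi$ is arbitrary.

\begin{thm}
\label{thm:distr}
Suppose that \eqref{eq:cN} and \eqref{eq:conv} hold, and that $\xi^N_0$ has a
weak limit $\xi_0$ among the probability measures on $\Uu$. Then
$(\xi^N_{\fl{t/c_N}})_{t\geq0}\Rightarrow(\xi_t)_{t\geq0}$ in $D(\UUerg)$, where
$(\xi_t)$ is the $\UUerg$-valued $\Xi$-Fleming-Viot process started at $\xi_0$.
\end{thm}

\subsection{Processes with values in the space of marked metric measure spaces}
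Cutting off the external branches gives
$\hat\chi^N_k=\hat\psi_N(\beta(\rho^N_k))\in\hat\U$.

\begin{thm}
\label{thm:dust}
Suppose that \eqref{eq:cN} and \eqref{eq:conv} hold, that
$\hat\chi^N_0\to\hat\chi_0$ in $(\hat\U,\dMGP)$, and that either
\begin{enumerate}[label=(\roman*)]
\item $\Xi\in\dust$ and $b_N/c_N\to\lambda$, or
\item $\Xi\in\nd$ and $\hat\chi_0\in\beta_0(\U)$.
\end{enumerate}
Then $(\hat\chi^N_{\fl{t/c_N}})_{t\geq0}\Rightarrow(\hat\chi_t)_{t\geq0}$ in
$D(\hat\U)$, where $(\hat\chi_t)$ is the $\hat\U$-valued $\Xi$-Fleming-Viot
process started at $\hat\chi_0$.
\end{thm}

\section{Tree-valued Fleming-Viot processes}
\label{sec:FV}
The definitions and facts in this section are from \cite[Section 7]{Sampl} and
\cite[Section 4]{Pathw}; see also the summary in \cite[Section 4]{Conv}.

Let $\p_n$ be the set of partitions of $[n]$, and $\mathbf 0_n$ the partition
into singletons. Call a partition \emph{binary} if it consists of one pair and
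otherwise of singletons. Number the blocks of $\pi\in\p_n$ in the order of their
least elements, let $\pi(i)$ be the number of the block that contains $i$, and
put $\pi(\rho)=(\rho(\pi(i),\pi(j)))_{i,j\in[n]}$.

Given $x\in\Delta$, color the elements of $[n]$ independently, using color $m$
with probability $x(m)$ and no color with probability $1-|x|_1$. Let
$K_n(x,\cdot)$ be the law of the family of nonempty color classes. Let
$\kappa_n(x,\cdot)$ be the law of the partition obtained by adding the uncolored
elements as singletons.

\subsection{The processes without marks}
For $\pi\in\p_n\setminus\{\mathbf 0_n\}$, define the finite rates
\[\lambda_\pi=\int\kappa_n(x,\pi)|x|_2^{-2}\,\Xi_0(dx)
+\Xi\{0\}\I{\pi\text{ is binary}}.\]
Let $\C_n$ be the set of bounded functions on $\R^{n^2}$ that have a bounded and
uniformly continuous derivative. Let $\utwo$ be the matrix with entries
$2\cdot\I{i\neq j}$. For $\phi\in\C_n$, put
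\[L\phi(\rho)=\langle\nabla\phi(\rho),\utwo\rangle
+\sum_{\pi\neq\mathbf 0_n}\lambda_\pi\big(\phi(\pi(\rho))-\phi(\rho)\big).\]
Let $\Cc$ be the set of functions $F(\xi)=\xi\phi$ on $\UUerg$ with
$\phi\in\bigcup_n\C_n$, and put $CF(\xi)=\xi(L\phi)$. The set $\Cc$ separates
points. It is an algebra, since disjoint parts of a sample are independent.

For every $\Xi$ and every initial state in $\UUerg$, the martingale problem for
$C$ has a unique solution, the $\UUerg$-valued $\Xi$-Fleming-Viot process. For
$\Xi\in\nd$ and every initial state in $\U$, the $\U$-valued process is the
unique solution for the operator that sends $\chi\mapsto\nu^\chi\phi$ to
$\chi\mapsto\nu^\chi(L\phi)$.

\subsection{The process with marks}
For $\Xi\in\nd$, the $\hat\U$-valued process is the image of the $\U$-valued
process under $\beta_0$. For $\Xi\in\dust$ and any initial state in $\hat\U$, it
is the unique solution for the operator that sends $\chi\mapsto\nu^\chi\phi$ to
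$\chi\mapsto\nu^\chi(\hat L\phi)$. Here $\phi$ is a function on
$\R^{n^2}\times\R^n$ with the same regularity as above, and
\[\hat L\phi(r,v)=\sum_{i=1}^n\frac{\partial\phi}{\partial v(i)}(r,v)
+\sum_\sigma\big(\phi(\sigma(r,v))-\phi(r,v)\big)
\int K_n(x,\sigma)|x|_2^{-2}\,\Xi_0(dx).\]
The sum runs over the nonempty families $\sigma$ of disjoint nonempty subsets of
$[n]$. If $\pi$ is the partition obtained by adding singletons to $\sigma$, then
$\sigma(r,v)=(r',v')$ is determined by $\alpha(r',v')=\pi(\alpha(r,v))$ and
$v'(i)=v(\pi(i))\I{i\notin\bigcup\sigma}$.

We use this operator only for $n=1$ and a test function that equals $e^{-v(1)}$
for $v(1)\geq0$. As $K_1(x,\{\{1\}\})=|x|_1$, it sends $h$ to
$-h+\lambda(1-h)$. Solving the resulting differential equation for the
expectation gives, for $\Xi\in\dust$,
\begin{equation}
\label{eq:mean}
\E[h(\hat\chi_t)]-a=e^{-(1+\lambda)t}\,(h(\hat\chi_0)-a),
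\qquad a=\frac{\lambda}{1+\lambda}.
\end{equation}

All three processes have c\`adl\`ag versions without fixed times of
discontinuity, and we work with these. If $(\chi_t)$ and $(\hat\chi_t)$ are
$\U$-valued and $\hat\U$-valued $\Xi$-Fleming-Viot processes, then
$(\nu^{\chi_t})$ and $(\alpha(\nu^{\hat\chi_t}))$ are $\UUerg$-valued
$\Xi$-Fleming-Viot processes.

\section{Convergence of the transition kernels}
\label{sec:kernels}
We prove Theorems~\ref{thm:distr} and~\ref{thm:nd} from two lemmas, whose proofs
follow in Subsection~\ref{sec:lemmas}. Let $(\F_k)$ be the filtration of
$(\rho^N_k)$, and abbreviate $\nu^N_k=\nu^{N,\chi^N_k}$. For $n\leq N$ and
bounded measurable $\phi$ on $\Uu_n$, put
\[P_N\phi(\rho)=\sum_{\pi\in\p_n}\P(\gamma_n(\pi^N_1)=\pi)\,
\phi(\pi(\rho)+c_N\utwo).\]

\begin{lem}
\label{lem:step}
For every initial matrix and all $k\geq0$, we have
$\E[\nu^N_{k+1}\phi\mid\F_k]=\nu^N_k(P_N\phi)$.
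\end{lem}

\begin{lem}
\label{lem:rates}
Under \eqref{eq:conv}, we have
$c_N^{-1}\P(\gamma_n(\pi^N_1)=\pi)\to\lambda_\pi$ for all
$\pi\in\p_n\setminus\{\mathbf 0_n\}$.
\end{lem}

\subsection{Proofs of the invariance principles without marks}
\begin{proof}[Proof of Theorem~\ref{thm:distr}]
As $\UUerg$ is closed, it contains $\xi_0$. We apply Proposition~\ref{prop:EK}
with $E=\UUerg$, $A=C$, $Y^N=\rho^N$, and $\eta_N(\rho)=\nu^{\psi_N(\rho)}$.

\emph{Condition (a).} Let $R\geq0$. In one generation, the distance of a pair
either becomes $2c_N$ or grows by $2c_N$. By Lemma~\ref{lem:step} with $n=2$,
\[\xi^N_k\{\rho(1,2)>R+2kc_N\}=(1-N^{-1})\,\nu^N_k\{\rho(1,2)>R+2kc_N\}\]
is therefore a nonnegative supermartingale in $k$. As $(\xi^N_0)$ is tight,
there are numbers $R_m\geq0$ with $\xi^N_0\{\rho(1,2)>R_m\}\leq\delta4^{-m}$ for
all $N$ and all $m\geq1$. By the maximal inequality, with probability at least
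$1-\sum_m\delta2^{-m}=1-\delta$, all $\xi^N_k$ with $k\leq T/c_N$ lie in the set
\[\big\{\xi\in\UUerg:\xi\{\rho(1,2)>R_m+2T\}\leq2^{-m}\text{ for all }m\big\}.\]
This set is tight by exchangeability, so its closure in $\UUerg$ is compact.

\emph{Condition (b).} Let $F(\xi)=\xi\phi$ with $\phi\in\C_n$, and write
$p_N(\pi)=\P(\gamma_n(\pi^N_1)=\pi)$. Then
\[\frac{P_N\phi(\rho)-\phi(\rho)}{c_N}
=\sum_{\pi\in\p_n}p_N(\pi)\frac{\phi(\pi(\rho)+c_N\utwo)-\phi(\pi(\rho))}{c_N}
+\sum_{\pi\neq\mathbf 0_n}\frac{p_N(\pi)}{c_N}
\big(\phi(\pi(\rho))-\phi(\rho)\big).\]
Lemma~\ref{lem:rates} and \eqref{eq:cN} give $p_N(\mathbf 0_n)\to1$. Since
$\nabla\phi$ is bounded and uniformly continuous, the first sum converges
uniformly to $\langle\nabla\phi(\rho),\utwo\rangle$. By Lemma~\ref{lem:rates},
the whole expression converges uniformly to $L\phi(\rho)$. Now take
$F_N(\rho)=\nu^{N,\psi_N(\rho)}\phi$. By \eqref{eq:repl},
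$\|F_N-F\circ\eta_N\|\to0$. By Lemma~\ref{lem:step} and \eqref{eq:repl},
\[\|c_N^{-1}(T_NF_N-F_N)-(CF)\circ\eta_N\|
\leq\|c_N^{-1}(P_N\phi-\phi)-L\phi\|+n^2\|L\phi\|/N\to0.\qedhere\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:nd}]
By the definition of the topology on $\U$, the map $\chi\mapsto\nu^\chi$ is a
homeomorphism onto a subset of $\UUerg$. It sends $(\chi^N_k)$ to $(\xi^N_k)$,
and $(\chi_t)$ to the $\UUerg$-valued $\Xi$-Fleming-Viot process started at
$\nu^{\chi_0}$. The claim follows from Theorem~\ref{thm:distr} and
Lemma~\ref{lem:subspace}.
\end{proof}

\subsection{Proofs of Lemmas~\ref{lem:step} and~\ref{lem:rates}}
\label{sec:lemmas}
\begin{proof}[Proof of Lemma~\ref{lem:step}]
The law of the parent map $A_{k+1}$ is invariant under relabeling the children.
So $\rho^N_{k+1}$ is exchangeable given $\F_k$, and the left-hand side equals
$\E[\phi(\rho^N_{k+1})\mid\F_k]$. We may write $A_{k+1}(i)=p(\pi^N_{k+1}(i))$
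with a uniform permutation $p$ that is independent of $\pi^N_{k+1}$ and $\F_k$.
With $\pi=\gamma_n(\pi^N_{k+1})$, we have $\pi^N_{k+1}(i)=\pi(i)$ for $i\leq n$.
Hence \eqref{eq:recursion} gives $\gamma_n(\rho^N_{k+1})=\pi(\rho')+c_N\utwo$,
where $\rho'=(\rho^N_k(p(i),p(j)))_{i,j}$ has conditional law $\nu^N_k$ given
$\pi$ and $\F_k$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:rates}]
Write $\pi'\succeq\pi$ if every block of $\pi$ is contained in a block of
$\pi'$. By downward induction in this order, it suffices to show that
\begin{equation}
\label{eq:cumulative}
c_N^{-1}\P(\gamma_n(\pi^N_1)\succeq\pi)\to\sum_{\pi'\succeq\pi}\lambda_{\pi'}
\qquad\text{for all }\pi\neq\mathbf 0_n.
\end{equation}
Let $k_1,\ldots,k_s$ be the sizes of the non-singleton blocks of $\pi$, and put
\[g(x)=\sum_{\pi'\succeq\pi}\kappa_n(x,\pi')=\prod_{j=1}^s\sum_ix(i)^{k_j},
\qquad g_N(x)=\P(\gamma_n(\pi^N_1)\succeq\pi\mid x^N_1=x).\]
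If $\pi$ is binary, then $g(x)=|x|_2^2$, and both sides of \eqref{eq:cumulative}
equal $1$. Assume from now on that $\pi$ is not binary. The right-hand side is
then $\int g(x)|x|_2^{-2}\,\Xi_0(dx)$.

Consider an urn with $Nx(i)$ balls of color $i$. The numbers $g_N(x)$ and $g(x)$
are the probabilities that each block of $\pi$ is monochromatic when $n$ balls
are drawn without and with replacement, respectively. Thus $|g_N-g|\leq n^2/N$.
The function $g$ is bounded, and it is continuous because $x(i)\leq1/i$ on
$\Delta$. For $\ep$ as in \eqref{eq:conv}, the masses
$c_N^{-1}\Xi^N(\Delta_\ep)$ are bounded, and so
\[c_N^{-1}\int_{\Delta_\ep}g_N\,d\Xi^N\to
\int_{\Delta_\ep}g(x)|x|_2^{-2}\,\Xi(dx).\]
The partition $\pi$ has a block with at least three elements, or two
non-singleton blocks. Our event therefore requires that two specified balls have
the same color, and that a further ball matches a specified one among at most
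three balls drawn before it. If $x(1)\leq\ep$, the second requirement has
conditional probability at most $\ep N/(N-3)$. The first has probability $c_N$
after integration over $x$. Hence
\[c_N^{-1}\int_{\Delta\setminus\Delta_\ep}g_N\,d\Xi^N\leq\frac{\ep N}{N-3}.\]
Letting $N\to\infty$ and then $\ep\downarrow0$ proves \eqref{eq:cumulative}.
\end{proof}

\section{Convergence of marked metric measure spaces}
\label{sec:marked}
In this section we deduce Theorem~\ref{thm:dust} from Theorem~\ref{thm:distr}.

\subsection{Reduction to a real-valued functional}
\begin{prop}
\label{prop:embed}
The map $J(\chi)=(\alpha(\nu^\chi),h(\chi))$ is a homeomorphism from $\hat\U$
onto a subset of $\UUerg\times[0,1]$.
\end{prop}
\begin{proof}
The map is continuous, and it is injective by Lemma~\ref{lem:marks}. Suppose
that $J(\chi_k)\to J(\chi)$. By Skorohod's representation theorem, there are
random matrices $\rho_k$ and $\rho$ with laws $\alpha(\nu^{\chi_k})$ and
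$\alpha(\nu^\chi)$ such that $\rho_k\to\rho$ almost surely. Fix $i$, and put
$W_k=e^{-\Upsilon(\rho_k)(i)}$ and $W=e^{-\Upsilon(\rho)(i)}$.

As an infimum of continuous functions, $\Upsilon(\cdot)(i)$ is upper
semicontinuous. So $\liminf_kW_k\geq W$ almost surely, and
$\E[(W-W_k)^+]\to0$. By Lemma~\ref{lem:marks} and exchangeability,
$\E[W_k]=h(\chi_k)\to h(\chi)=\E[W]$. Therefore
\[\E|W_k-W|=2\,\E[(W-W_k)^+]+\E[W_k]-\E[W]\to0.\]
As $W>0$ and $i$ is arbitrary, it follows that $\beta(\rho_k)\to\beta(\rho)$ in
probability, coordinate by coordinate. By Lemma~\ref{lem:marks}, these variables
have laws $\nu^{\chi_k}$ and $\nu^\chi$. Hence $\chi_k\to\chi$.
\end{proof}

From now on, the assumptions of Theorem~\ref{thm:dust} are in force. Put
$\xi_t=\alpha(\nu^{\hat\chi_t})$. By \eqref{eq:repl-marked}, the convergence of
$\hat\chi^N_0$ implies $\xi^N_0\to\xi_0$. So Theorem~\ref{thm:distr} yields
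\begin{equation}
\label{eq:unmarked}
(\xi^N_{\fl{t/c_N}})_{t\geq0}\Rightarrow(\xi_t)_{t\geq0}\quad\text{in }D(\UUerg).
\end{equation}
It remains to deal with $h$. For $\ell\geq2$, consider the bounded continuous
function
\[f_\ell(\rho)=\exp\Big(-\tfrac12\min_{2\leq j\leq\ell}\rho(1,j)\Big),\]
which increases with $\ell$. For $2\leq\ell\leq N$, put
$H^{N,\ell}_k=\nu^N_kf_\ell$. Then
\begin{equation}
\label{eq:order}
H^{N,\ell}_k\leq H^{N,N}_k
=\frac1N\sum_{i=1}^Ne^{-\Upsilon(\rho^N_k)(i)}=h(\hat\chi^N_k).
\end{equation}
Fix $T>0$, let $K=\fl{T/c_N}$, and define the approximation errors
\[G^\ell=\sup_{t\leq T}\big(h(\hat\chi_t)-\xi_tf_\ell\big),\qquad
G^{N,\ell}=\max_{k\leq K}\big(h(\hat\chi^N_k)-H^{N,\ell}_k\big).\]
By Lemma~\ref{lem:marks}, the continuous functions
$\chi\mapsto h(\chi)-\alpha(\nu^\chi)f_\ell$ on $\hat\U$ decrease to zero as
$\ell\to\infty$. The range of a c\`adl\`ag path over $[0,T]$ has compact
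closure. Thus Dini's theorem gives
\begin{equation}
\label{eq:dini}
1\geq G^\ell\downarrow0\quad\text{almost surely.}
\end{equation}
The corresponding statement for the chains is proved in
Subsections~\ref{sec:nd} and~\ref{sec:dust}.

\begin{lem}
\label{lem:gap}
For all $T,\ep>0$, we have
$\lim_{\ell\to\infty}\limsup_{N\to\infty}\P(G^{N,\ell}\geq\ep)=0$.
\end{lem}

\begin{proof}[Proof of Theorem~\ref{thm:dust}]
Give $\UUerg\times[0,1]$ the maximum metric, let
$J_\ell(\xi)=(\xi,\xi f_\ell)$, and put
\[Z^N_t=J(\hat\chi^N_{\fl{t/c_N}}),\quad
Z^{N,\ell}_t=J_\ell(\xi^N_{\fl{t/c_N}}),\quad
Z^\ell_t=J_\ell(\xi_t),\quad Z_t=J(\hat\chi_t).\]
As $J_\ell$ is continuous, \eqref{eq:unmarked} gives
$Z^{N,\ell}\Rightarrow Z^\ell$. By \eqref{eq:dini}, $Z^\ell\to Z$ uniformly on
bounded intervals, almost surely. By \eqref{eq:repl} and \eqref{eq:repl-marked}
with $n=\ell$, the uniform distance between $Z^{N,\ell}$ and $Z^N$ on $[0,T]$ is
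at most $G^{N,\ell}+2^{-\ell}+\ell^2/N$. As $T$ is arbitrary,
Lemma~\ref{lem:gap} and the approximation theorem from
Subsection~\ref{sec:skorohod} yield $Z^N\Rightarrow Z$. The assertion follows
from Proposition~\ref{prop:embed} and Lemma~\ref{lem:subspace}.
\end{proof}

\subsection{The dust-free case}
\label{sec:nd}
\begin{proof}[Proof of Lemma~\ref{lem:gap} for $\Xi\in\nd$]
All marks of the limit process vanish, so $h(\hat\chi_t)=1$ for all $t$. By
$h\leq1$ and \eqref{eq:repl},
\[G^{N,\ell}\leq\sup_{t\leq T}\big(1-\xi^N_{\fl{t/c_N}}f_\ell\big)+\ell^2/N.\]
Since $(\xi_t)$ is almost surely continuous at $T$, the right-hand side
converges in distribution to $G^\ell$ by \eqref{eq:unmarked}. Hence
$\limsup_N\P(G^{N,\ell}\geq\ep)\leq\P(G^\ell\geq\ep)$, which tends to zero by
\eqref{eq:dini}.
\end{proof}

\subsection{The case with dust}
\label{sec:dust}
The argument rests on a drift inequality whose constants do not depend on
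$\ell$.

\begin{lem}
\label{lem:drift}
For all $2\leq\ell\leq N$ and $k\geq0$,
\begin{equation}
\label{eq:drift}
\E[H^{N,\ell}_{k+1}\mid\F_k]\leq e^{-c_N}\big(b_N+(1-b_N)H^{N,\ell}_k\big).
\end{equation}
\end{lem}
\begin{proof}
Let $\pi\in\p_\ell$ and $\rho\in\Uu_\ell$. Then
$f_\ell(\pi(\rho)+c_N\utwo)=e^{-c_N}f_\ell(\pi(\rho))$. If $\{1\}\in\pi$, then
$\pi(1)=1$ and $\pi(j)\in\{2,\ldots,\ell\}$ for $j\geq2$, so that
$f_\ell(\pi(\rho))\leq f_\ell(\rho)$. This applies to
$\pi=\gamma_\ell(\pi^N_1)$ on the event $\{\{1\}\in\pi^N_1\}$, which has
probability $1-b_N$. On its complement, we use $f_\ell\leq1$. Thus
$P_Nf_\ell\leq e^{-c_N}(b_N+(1-b_N)f_\ell)$, and Lemma~\ref{lem:step} gives the
claim.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:gap} for $\Xi\in\dust$]
Put $\theta_N=e^{-c_N}(1-b_N)$ and $a_N=e^{-c_N}b_N/(1-\theta_N)$. From
$c_N\to0$ and $b_N/c_N\to\lambda$, we get $0<\theta_N<1$ for large $N$, and
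\[a_N\to a=\frac{\lambda}{1+\lambda},\qquad\theta_N^{-K}\to e^{(1+\lambda)T}.\]
The right-hand side of \eqref{eq:drift} equals
$a_N+\theta_N(H^{N,\ell}_k-a_N)$. Using \eqref{eq:drift} for the given $\ell$
and for $\ell=N$, we see that
\[M'_k=\theta_N^{-k}\big(H^{N,\ell}_k-a_N\big)\quad\text{and}\quad
M_k=\theta_N^{-k}\big(h(\hat\chi^N_k)-a_N\big)\]
are supermartingales. By \eqref{eq:order},
$M_k-M'_k\geq h(\hat\chi^N_k)-H^{N,\ell}_k\geq0$. Let $\tau$ be the first
$k\leq K$ with $h(\hat\chi^N_k)-H^{N,\ell}_k\geq\ep$, and $\tau=K$ if there is
none. Optional stopping gives $\E[M_\tau]\leq M_0$ and
$\E[M'_\tau]\geq\E[M'_K]$, whence
\[\ep\,\P(G^{N,\ell}\geq\ep)\leq\E[M_\tau-M'_\tau]\leq M_0-\E[M'_K].\]
As $N\to\infty$, we have $M_0\to h(\hat\chi_0)-a$. Moreover,
$\E[H^{N,\ell}_K]\to\E[\xi_Tf_\ell]$ by \eqref{eq:repl}, \eqref{eq:unmarked},
and almost sure continuity at $T$. With \eqref{eq:mean}, we obtain
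\begin{align*}
\ep\limsup_{N\to\infty}\P(G^{N,\ell}\geq\ep)
&\leq h(\hat\chi_0)-a-e^{(1+\lambda)T}\big(\E[\xi_Tf_\ell]-a\big)\\
&=e^{(1+\lambda)T}\,\E[h(\hat\chi_T)-\xi_Tf_\ell]
\leq e^{(1+\lambda)T}\,\E[G^\ell].
\end{align*}
The last expression tends to zero as $\ell\to\infty$ by \eqref{eq:dini}.
\end{proof}

This completes the proof of Theorem~\ref{thm:dust}.

\begin{rem}[Marking by ages]
The same proof gives \cite[Proposition 3.8]{Conv}, which is
Theorem~\ref{thm:dust} for the auxiliary chain
$\tilde\chi^N_k=\hat\psi_N(r^N_k,v^N_k)$. This chain starts from a given
$\tilde\chi^N_0\in\hat\U$ that converges to $\hat\chi_0$, and it is defined by
$\alpha(r^N_k,v^N_k)=\rho^N_k$ and
\[v^N_{k+1}(i)=c_N+v^N_k(A_{k+1}(i))\I{\{i\}\in\pi^N_{k+1}}.\]
The inequality $v^N_k\leq\Upsilon(\rho^N_k)$ holds for $k=0$ because
$\tilde\chi^N_0\in\hat\U$, and then for all $k$ by \eqref{eq:recursion}. So
$\tilde\chi^N_k\in\hat\U$, the bound \eqref{eq:repl-marked} applies, and
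$h(\tilde\chi^N_k)\geq H^{N,\ell}_k$. The parent $A_{k+1}(i)$ is uniform on
$[N]$ and independent of $\pi^N_{k+1}$ and of the past. Hence
$h(\tilde\chi^N_k)$ satisfies \eqref{eq:drift} with equality, once the marks are
included in the filtration. No other property of $\hat\chi^N_k$ was used above.
\end{rem}

\section*{List of notation}
{\small
\noindent\textbf{Distance matrices} (Subsection~\ref{sec:matrices})\\
$\Uu_N$, $\Uu$: semi-ultrametrics on $[N]$ and on $\N$\\
$\Upsilon$: external branch lengths; $\beta$ cuts these branches off, and
$\alpha$ puts them back

\smallskip
\noindent\textbf{State spaces} (Subsection~\ref{sec:mm})\\
$\U$, $\hat\U$, $\UUerg$: trees, marked trees, distance matrix distributions\\
$\nu^\chi$, $\nu^{N,\chi}$: laws of samples drawn with and without replacement\\
$h$: mean of $e^{-v}$ over the marks $v$

\smallskip
\noindent\textbf{Cannings model} (Sections~\ref{sec:results},
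\ref{sec:kernels}, and~\ref{sec:marked})\\
$c_N$, $b_N$: probabilities that two given individuals are siblings, and that a
given individual has a sibling\\
$\chi^N_k$, $\xi^N_k$, $\hat\chi^N_k$: the three encodings of the distance matrix
$\rho^N_k$\\
$P_N$: one-step operator for a sample\\
$H^{N,\ell}_k$: approximation of $h(\hat\chi^N_k)$ from samples of size $\ell$
\par}

\end{document}
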